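\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\E{\mathbb E}
\newcommand\bR{\mathbb R}
\newcommand\bZ{\mathbb Z}
\newcommand\bN{\mathbb N}
\newcommand\bH{\mathbb H}
\newcommand\bF{\mathbb F}
\newcommand\bD{\mathbb D}
\newcommand\bS{\mathbb S}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\frH{\mathfrak H}
\newcommand\eps{\varepsilon}
\newcommand\teta{\tilde\eta}
\DeclareMathOperator{\supp}{supp}

\title{Optimal $L_q(L_p)$-regularity and Besov smoothness of the stochastic heat equation on bounded Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
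\maketitle

\begin{abstract}
We study the stochastic heat equation with zero Dirichlet boundary condition in Krylov's spaces $\frH^{\gamma,q}_{p,\theta}$. On an arbitrary bounded domain, the equation turns out to be well posed if and only if the Green operator satisfies one weighted $L_p$-inequality, which involves neither $\gamma$ nor $q$. This identifies the exact set of pairs $(p,\theta)$ that can be used on all bounded Lipschitz domains in $\bR^d$. For $p=2$ it is the full range $d-1<\theta<d+1$. We deduce that, for regular data and $d\le3$, the solution is H\"older continuous of order $\kappa<1/2$ with values in $B^\alpha_{\tau,\tau}$, $1/\tau=\alpha/d+1/p$, whenever $\alpha<\frac d{d-1}(1+\frac1p-2\kappa)$. This bound is optimal on every bounded Lipschitz domain. The optimal bound for $d\ge4$ is determined as well.
\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$, independent Wiener processes $w^k$, $k\in\bN$, and a bounded Lipschitz domain $\cO\subset\bR^d$, $d\ge2$. This article is concerned with the stochastic heat equation
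\begin{equation}\label{eq:heat}
du=(\Delta u+f)\,dt+g^k\,dw^k_t,\qquad u|_{\partial\cO}=0,\qquad u(0,\cdot)=0 .
\end{equation}
The noise need not vanish at the boundary, and so the higher derivatives of $u$ become unbounded there even on smooth domains. Krylov's remedy \cite{Kry94,KL} is to weight these derivatives with powers of the distance $\rho$ to the boundary. It leads to the spaces $\frH^{\gamma,q}_{p,\theta}$, where $\gamma$ is the smoothness, $q$ and $p$ are the summability parameters in time and space, and $\theta$ is the weight parameter. The solution is required to satisfy $\rho^{-\nu}u\in L_q(L_p)$ with
\begin{equation}\label{eq:nu}
\nu=1+\frac{d-\theta}{p}.
\end{equation}
On $C^1$-domains one may take any $\theta\in(d-1,d+p-1)$, see \cite{Kim09}. Small values of $\theta$ are the useful ones for numerical purposes. They give high smoothness in the Besov scale
\begin{equation}\label{scale}\tag{$\ast$}
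B^\alpha_{\tau,\tau}(\cO),\qquad \frac1\tau=\frac\alpha d+\frac1p,\qquad\alpha>0,
\end{equation}
which governs the rate of nonlinear approximation in $L_p(\cO)$, see \cite{DD,CDK}.

We start from the work of Cioica, Kim, Lee and Lindner \cite{CKLL} on general Lipschitz domains. They solve \eqref{eq:heat} for the single weight $\theta=d$, for $2\le p<p_0$ and $q\ge p$, under the additional assumptions that $f$ takes values in $L_p(\cO)$ and $g$ in $\mathring W^1_p(\cO;\ell_2)$. Here $p_0>4$ if $d=2$ and $p_0>3$ if $d\ge3$. For sufficiently smooth data and large $q$, their Theorem~7.5(i) then gives
\begin{equation}\label{eq:old}
u\in C^\kappa([0,T];B^\alpha_{\tau,\tau}(\cO))\qquad\text{for}\quad \alpha<\frac d{d-1}(1-2\kappa)
\end{equation}
in the scale \eqref{scale}. This leaves open which weights are possible and how smooth the solution really is. We answer both questions, in three steps.

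Firstly, we characterize well-posedness on an arbitrary bounded domain. Equation \eqref{eq:heat} is well posed in $\frH^{\gamma+2,q}_{p,\theta}$ if and only if the Green operator $R_0$ of the domain satisfies
\begin{equation}\label{eq:green}
\|\rho^{-\nu}R_0f\|_{L_p}\le N\|\rho^{2-\nu}f\|_{L_p},\qquad f\ge0
\end{equation}
(Theorem~\ref{thm:criterion}). All $\gamma\in\bR$, $p\geq2$ and $q>2$ are allowed, including $q<p$, and no additional assumption on the data is needed. The main point is that \eqref{eq:green} alone implies a bounded $H^\infty$-calculus for the Laplacian on the weighted spaces (Theorem~\ref{thm:calculus}).

Secondly, we combine this criterion with the elliptic theory of Jerison and Kenig \cite{JK}. For $p\ge2$, the equation is well posed on \emph{every} bounded Lipschitz domain in $\bR^d$ if and only if
\begin{equation}\label{eq:range}
d-1<\theta<d+p-1\qquad\text{and}\qquad
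\theta\ge\begin{cases}p/2,& d=2,\\ d+p-3,& d\ge3\end{cases}
\end{equation}
(Theorem~\ref{thm:lip}). For $p=2$ this is the same interval as on smooth domains.

Thirdly, for regular data, all $p\in(1,\infty)$ and all $\kappa\in[0,1/2)$, we replace the bound in \eqref{eq:old} by
\begin{equation}\label{eq:new}
\alpha<\alpha^*:=\min\Big\{\frac d{d-1}\Big(1+\frac1p-2\kappa\Big),\ \frac{3d}{(d-3)_+\,p}\Big\},
\end{equation}
where the second entry is $\infty$ if $d\le3$. For instance, if $d=p=2$, the bound $2-4\kappa$ becomes $3-4\kappa$. Neither entry can be increased. The first one is attained on every bounded Lipschitz domain by the equation $du=\Delta u\,dt+dw_t$ (Theorem~\ref{thm:optimal} and Corollary~\ref{cor:scale}).

Let us compare this with other work. Kim \cite{Kim14} treats general SPDEs on non-smooth domains for $q=p$ and $\theta$ in an unspecified neighbourhood of $d+p-2$. Chang, Lee and Yang \cite{CLY} use potential theory to obtain unweighted Besov estimates for the stochastic heat equation in Lipschitz cylinders. Sharp weighted results are known on polygons and smooth cones \cite{CKL,KLS}. For the deterministic Poisson and heat equations, Seo \cite{Seo1,Seo2} obtains explicit ranges of weights from superharmonic functions. Under an exterior cone condition his range for $p=2$ is $|\theta-d|<\lambda$, where $\lambda<1$ depends on the cone and tends to $0$ with its aperture if $d\ge3$.

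A bounded $H^\infty$-calculus on weighted spaces was proved on $C^1$-domains by Lindemulder, Lorist, Roodenburg and Veraar \cite{LLRV}, and on smooth cones by Cioica-Licht, Lorist and Werner \cite{CLW}. The introduction of \cite{LLRV} asks whether $C^1$ can be weakened to Lipschitz. Theorems~\ref{thm:calculus} and~\ref{thm:interval} answer this, except that we obtain an angle less than $\pi/2$ where they have angle zero. For the Poisson equation, the exponent $\frac d{d-1}(1+\frac1p)$ is due to Dahlke and DeVore \cite{DD}, and Cioica-Licht and Weimar \cite{CW} showed its sharpness on a particular $C^1$-domain. Lindner \cite{Lin} bounded the Sobolev regularity of the stochastic heat equation on polygons from above. We know of no earlier upper bound for \eqref{eq:heat} in the scale \eqref{scale}.

Our solvability result extends to random coefficients that are continuous in time and to small gradient noise (Corollary~\ref{cor:coeff}). We do not treat merely measurable coefficients, which \cite[Theorem~4.2]{CKLL} covers for small Lipschitz constants, and we do not decide the borderline case $\alpha=\alpha^*$.

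The article is arranged as follows. Section~\ref{sec:spaces} introduces the function spaces. Section~\ref{sec:laplace} deals with the Laplacian and Section~\ref{sec:spde} with solvability. H\"older continuity in time is the subject of Section~\ref{sec:hoelder}. Section~\ref{sec:besov} provides an upper and a lower estimate for Besov norms, which are applied to the solution in Section~\ref{sec:optimal}. Two proofs are deferred to the appendix.

\medskip
\noindent\textbf{Notation and Conventions.} We write $G$ for an arbitrary bounded domain in $\bR^d$, $d\ge2$, and $\cO$ for a bounded domain that lies locally above a Lipschitz graph. The $w^k$ are Wiener processes with respect to a complete filtration on $(\Omega,\mathcal F,\mathbb P)$, and $\cP$ is the predictable $\sigma$-field. Repeated indices $i,j,k$ in equations are summed. The parameters $\theta$ and $\nu$ are always related by \eqref{eq:nu}, and $p'=p/(p-1)$. For $\tau>0$ we put
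\[
\ell(\tau):=\frac2\tau+\frac12\quad\text{if }d=2,\qquad \ell(\tau):=\frac3\tau\quad\text{if }d\ge3 .
\]
A pair $(p,q)$ is \emph{admissible} if $2\le p<\infty$ and $2<q<\infty$, or if $p=q=2$. Spaces are complexified in spectral arguments, $C^0$ means $C$, and $N$ and $c$ are positive constants that may change from line to line.

\section{Weighted Sobolev spaces and their stochastic counterparts}\label{sec:spaces}

Let $\rho(x):=\operatorname{dist}(x,\partial G)$. Fix $\psi\in C^\infty(G)$ with $\psi\sim\rho$ and $|D^m\psi|\le N(m)\rho^{1-m}$, and put $r_n:=e^{-n}$. We call $(\xi_n)_{n\in\bZ}\subset C_0^\infty(G)$ a \emph{layer family} if
\[
\supp\xi_n\subset\{N^{-1}r_n<\rho<Nr_n\},\qquad |D^m\xi_n|\le N(m)\,r_n^{-m}.
\]
Fix two layer families such that $\eta_n\ge0$, $\sum_n\eta_n=1$ on $G$, and $\teta_n=1$ near $\supp\eta_n$. Both vanish for sufficiently negative $n$. For $p\in(1,\infty)$ and $\gamma,s\in\bR$ define
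\[
|v|_{\gamma,n}:=\|(1-r_n^2\Delta)^{\gamma/2}v\|_{L_p(\bR^d)},\qquad
\|u\|_{K^\gamma_{p,s}}^p:=\sum_{n\in\bZ}r_n^{-sp}\,|\eta_nu|_{\gamma,n}^p .
\]
The space $K^\gamma_{p,s}$ consists of the distributions on $G$ for which this norm is finite. We often drop the index $p$. The $\ell_2$-valued spaces are defined in the same way. Rescaling shows that $K^\gamma_{p,s}$ is the space $H^\gamma_{p,d-sp}(G)$ of \cite{Lot,CKLL}. In particular,
\[
H^{\gamma+2}_{p,\theta-p}(G)=K^{\gamma+2}_{p,\nu},\qquad H^{\gamma+1}_{p,\theta}(G)=K^{\gamma+1}_{p,\nu-1},\qquad H^{\gamma}_{p,\theta+p}(G)=K^{\gamma}_{p,\nu-2}.
\]

\begin{lemma}\label{lem:spaces}
\textup{\textbf{(i)}} $C_0^\infty(G)$ is dense in $K^\gamma_s$. For $m\in\bN_0$, the norm of $K^m_s$ is equivalent to $\sum_{j\le m}\|\rho^{j-s}D^ju\|_{L_p(G)}$.

\noindent\textup{\textbf{(ii)}} For every layer family $(\xi_n)$,
\[
\sum_nr_n^{-sp}|\xi_nu|^p_{\gamma,n}\le N\|u\|^p_{K^\gamma_s},\qquad
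\Big\|\sum_n\xi_nv_n\Big\|^p_{K^\gamma_s}\le N\sum_nr_n^{-sp}|v_n|^p_{\gamma,n}.
\]
In particular, $\|v\|_{K^\gamma_s}\sim r_n^{-s}|v|_{\gamma,n}$ if $\supp v\subset\supp\teta_n$.

\noindent\textup{\textbf{(iii)}} $D:K^{\gamma+1}_s\to K^\gamma_{s-1}$ is bounded, and multiplication by $\psi^b$ is an isomorphism from $K^\gamma_s$ onto $K^\gamma_{s+b}$.

\noindent\textup{\textbf{(iv)}} The dual of $K^\gamma_{p,s}$ is $K^{-\gamma}_{p',-s}$. Moreover, $[K^{\gamma_0}_{s_0},K^{\gamma_1}_{s_1}]_\vartheta=K^\gamma_s$ for $(\gamma,s)=(1-\vartheta)(\gamma_0,s_0)+\vartheta(\gamma_1,s_1)$.

\noindent\textup{\textbf{(v)}} $K^{\gamma_1}_{s_1}\hookrightarrow K^{\gamma_0}_{s_0}$ if $\gamma_0\le\gamma_1$ and $s_0\le s_1$. The embedding $K^2_s\hookrightarrow K^0_{s-2}$ is compact.
\end{lemma}

These facts are taken from \cite{Lot}, with two additions. The second inequality in (ii) holds because $\eta_m\xi_n=0$ unless $|m-n|\le N$, in which case $|\eta_m\xi_nv|_{\gamma,m}\le N|v|_{\gamma,n}$. The compactness in (v) follows from Rellich's theorem and the bound $\|u1_{\{\rho<\delta\}}\|_{K^0_{s-2}}\le N\delta^2\|u\|_{K^0_s}$.

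\begin{defn}
Let $p,q\in[2,\infty)$. Put $\bH^{\gamma,q}_{p,\theta}:=L_q(\Omega\times[0,T],\cP;H^\gamma_{p,\theta}(G))$, and define the space of data by
\[
\bF^{\gamma,q}_{p,\theta}:=\bH^{\gamma,q}_{p,\theta+p}\times\bH^{\gamma+1,q}_{p,\theta}(\ell_2).
\]
The space $\frH^{\gamma+2,q}_{p,\theta}=\frH^{\gamma+2,q}_{p,\theta}(G,T)$ consists of all $u\in\bH^{\gamma+2,q}_{p,\theta-p}$ for which there is a pair $(\bD u,\bS u)\in\bF^{\gamma,q}_{p,\theta}$ such that, for each $\phi\in C_0^\infty(G)$, almost surely
\[
(u(t),\phi)=\int_0^t(\bD u(s),\phi)\,ds+\int_0^t(\bS^ku(s),\phi)\,dw^k_s,\qquad t\in[0,T].
\]
Its norm is the sum of the norms of $u$ and $(\bD u,\bS u)$. Note that the initial value zero is part of our definition. We call $u$ a \emph{solution} of \eqref{eq:heat} if $\bD u=\Delta u+f$ and $\bS u=g$. The equation is \emph{well posed} in $\frH^{\gamma+2,q}_{p,\theta}$ if it has exactly one solution in this space for each $(f,g)\in\bF^{\gamma,q}_{p,\theta}$, and
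\begin{equation}\label{eq:apriori}
\|u\|_{\frH^{\gamma+2,q}_{p,\theta}}\le N\|(f,g)\|_{\bF^{\gamma,q}_{p,\theta}}.
\end{equation}
\end{defn}

\section{The Dirichlet Laplacian in weighted Sobolev spaces}\label{sec:laplace}

Let $S(t)$ be the Dirichlet heat semigroup on $L_2(G)$, and let $R_\lambda:=\int_0^\infty e^{-\lambda t}S(t)\,dt$ for $\operatorname{Re}\lambda\ge0$. Then $R_0$ is the integral operator given by the Green function, and $|R_\lambda f|\le R_0|f|$. For $p\in(1,\infty)$ put
\[
I_p(G):=\{\nu\in\bR:\ \eqref{eq:green}\text{ holds for all measurable }f\ge0\}.
\]
By interpolation, $I_p(G)$ is an interval, possibly empty. By the symmetry of the Green function,
\begin{equation}\label{eq:dual}
\nu\in I_p(G)\iff 2-\nu\in I_{p'}(G).
\end{equation}

\subsection{Functional calculus on arbitrary bounded domains}

\begin{thm}\label{thm:calculus}
Let $p\in(1,\infty)$. The interval $I_p(G)$ is open. If $\nu\in I_p(G)$ and $\gamma\in\bR$, then the operator $A=-\Delta$ on $K^\gamma_{p,\nu-2}$ with domain $K^{\gamma+2}_{p,\nu}$ is invertible, is sectorial, and has a bounded $H^\infty$-calculus of angle less than $\pi/2$.
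\end{thm}

We compare the Laplacian on each layer with an operator on $\bR^d$, following Krylov's localization method \cite{Kry99}. Let $\Sigma:=\{\lambda:|\arg\lambda|\le3\pi/4\}\cup\{0\}$. For $\lambda\in\Sigma$ define, on $\bR^d$,
\[
T_n(\lambda):=(\lambda+r_n^{-2}-\Delta)^{-1},\qquad
Q_n(\lambda):=\big(r_n^{-2}\teta_n+2\nabla\teta_n\cdot\nabla+(\Delta\teta_n)\big)T_n(\lambda).
\]
By Mikhlin's theorem, for $j=1,2$ and uniformly in $n$ and $\lambda$,
\begin{equation}\label{eq:T}
|T_n(\lambda)v|_{\gamma+j,n}\le Nr_n^2(1+|\lambda|r_n^2)^{j/2-1}|v|_{\gamma,n}.
\end{equation}
Since $|Q_n(\lambda)v|_{\gamma,n}\le Nr_n^{-2}|T_n(\lambda)v|_{\gamma+1,n}$, this gives
\begin{equation}\label{eq:Q}
|Q_n(\lambda)v|_{\gamma,n}\le N(1+|\lambda|r_n^2)^{-1/2}|v|_{\gamma,n},\qquad |Q_n(\lambda)v|_{\gamma+1,n}\le N|v|_{\gamma,n}.
\end{equation}
Moreover, the product rule shows that
\begin{equation}\label{eq:parametrix}
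(\lambda-\Delta)\,\teta_nT_n(\lambda)v=v-Q_n(\lambda)v\qquad\text{for }v=\eta_nf .
\end{equation}
The proof of the first of the following two lemmas is in the appendix.

\begin{lemma}\label{lem:lift}
Let $\nu,\gamma,\gamma_0\in\bR$ and $\lambda\in\Sigma$. The constants $N$ below do not depend on $\lambda$.

\noindent\textup{\textbf{(i)}} If $u\in K^{\gamma_0}_\nu$ and $f:=(\lambda-\Delta)u\in K^\gamma_{\nu-2}$, then $u\in K^{\gamma+2}_\nu$ and
\[
\|u\|_{K^{\gamma+2}_\nu}\le N\big(\|f\|_{K^\gamma_{\nu-2}}+\|u\|_{K^{\gamma_0}_\nu}\big).
\]
\textup{\textbf{(ii)}} If $\lambda-\Delta:K^{\gamma_0+2}_\nu\to K^{\gamma_0}_{\nu-2}$ has an inverse of norm $M$, then $\lambda-\Delta:K^{\gamma+2}_\nu\to K^{\gamma}_{\nu-2}$ has an inverse of norm at most $N(1+M)$.
\end{lemma}

\begin{lemma}\label{lem:converse}
If $\lambda-\Delta:K^{\gamma+2}_{p,\nu}\to K^\gamma_{p,\nu-2}$ is bijective for some $\gamma\in\bR$ and some $\lambda\ge0$, then $\nu\in I_p(G)$.
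\end{lemma}

\begin{proof}
Passing to the adjoint replaces $(p,\nu)$ by $(p',2-\nu)$. In view of \eqref{eq:dual} we may therefore assume that $\nu\ge2/p$. By Lemma~\ref{lem:lift}(ii) we may take $\gamma=0$. By Lemma~\ref{lem:spaces}(v), the operator $\Delta:K^2_\nu\to K^0_{\nu-2}$ is then Fredholm of index zero.

Let $u\in C_0^\infty(G)$ be real, $u_-:=\max\{-u,0\}$ and $\delta>0$. Integration by parts and Poincar\'e's inequality give
\[
\int_G\big((u_-+\delta)^{p-1}-\delta^{p-1}\big)\Delta u
=\frac{4(p-1)}{p^2}\int_G\big|\nabla(u_-+\delta)^{p/2}\big|^2
\ge c\int_G\big((u_-+\delta)^{p/2}-\delta^{p/2}\big)^2 .
\]
Letting $\delta\to0$, we obtain
\[
c\int_Gu_-^p\le\int_Gu_-^{p-1}\Delta u=\int_G(\rho^{-2/p}u_-)^{p-1}\,\rho^{2-2/p}\Delta u .
\]
Both sides are continuous on $K^2_{2/p}$, so the inequality holds for all real $u\in K^2_\nu$. Hence $-\Delta u\ge0$ implies $u\ge0$. In particular $\Delta$ is injective, and therefore bijective.

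Let $0\le f\in C_0^\infty(G)$, and let $u\in K^2_\nu$ solve $-\Delta u=f$. Then $u$ is smooth and nonnegative. The maximum principle on an exhaustion of $G$ by smooth domains gives $R_0f\le u$. This proves \eqref{eq:green} for such $f$, and Fatou's lemma extends it to all $f\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calculus}]
Fix $\nu\in I_p(G)$.

\textbf{Step 1. The resolvent.} Let $\operatorname{Re}\lambda\ge0$. For $u\in C_0^\infty(G)$ we have $u=R_\lambda(\lambda-\Delta)u$. Thus \eqref{eq:green} and Lemma~\ref{lem:lift}(i) yield
\[
\|u\|_{K^2_\nu}\le N\|(\lambda-\Delta)u\|_{K^0_{\nu-2}},
\]
which extends to $u\in K^2_\nu$ by density. For $f\in C_0^\infty(G)$, the function $R_\lambda f$ lies in $K^0_\nu$ by \eqref{eq:green}, and hence in $K^2_\nu$. So $\lambda-\Delta:K^2_\nu\to K^0_{\nu-2}$ is injective with closed and dense range. We keep the name $R_\lambda$ for its inverse. Lemma~\ref{lem:lift}(ii) and the identity $\lambda R_\lambda f=f+\Delta R_\lambda f$ give, for every $\gamma$,
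\begin{equation}\label{eq:resolvent}
\|R_\lambda f\|_{K^{\gamma+2}_\nu}+|\lambda|\,\|R_\lambda f\|_{K^\gamma_{\nu-2}}\le N\|f\|_{K^\gamma_{\nu-2}}.
\end{equation}
A Neumann series extends $R_\lambda$ and \eqref{eq:resolvent} to $|\arg\lambda|\le\pi-\omega$ for some $\omega\in(\pi/4,\pi/2)$. Hence $A$ is invertible and sectorial of angle less than $\pi/2$.

\textbf{Step 2. Openness.} We have
\[
\psi^{-\eps}\Delta(\psi^\eps u)-\Delta u=2\eps\psi^{-1}\nabla\psi\cdot\nabla u+\eps\big(\psi^{-1}\Delta\psi+(\eps-1)\psi^{-2}|\nabla\psi|^2\big)u .
\]
The right-hand side is an operator of norm $O(|\eps|)$ from $K^2_\nu$ to $K^0_{\nu-2}$. By Step~1 and Lemma~\ref{lem:spaces}(iii), $\Delta:K^2_{\nu+\eps}\to K^0_{\nu+\eps-2}$ is bijective for small $|\eps|$. Lemma~\ref{lem:converse} shows that $\nu+\eps\in I_p(G)$.

\textbf{Step 3. Data on one layer.} Fix $\gamma$. Choose $\eps\in(0,1)$ with $\nu-2\eps\in I_p(G)$, and choose $\omega$ such that \eqref{eq:resolvent} holds for both weights $\nu$ and $\nu-2\eps$. The two resolvents are consistent because the spaces are nested. Let $\mu\in\{\nu-\eps,\nu+\eps\}$, so that \eqref{eq:resolvent} is available for the weight $\mu-\eps$. If $\supp h\subset\supp\teta_n$, then H\"older's inequality and Lemma~\ref{lem:spaces}(ii) give
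\begin{equation}\label{eq:gain}
\|R_\lambda h\|_{K^\gamma_{\mu-2}}
\le\|R_\lambda h\|_{K^\gamma_{\mu-\eps-2}}^{1-\eps/2}\|R_\lambda h\|_{K^\gamma_{\mu-\eps}}^{\eps/2}
\le\frac N{|\lambda|}\,(|\lambda|r_n^2)^{\eps/2}\,r_n^{2-\mu}|h|_{\gamma,n}.
\end{equation}

Fix $\sigma\in(\omega,\pi/2)$. Let $\varphi$ be bounded and holomorphic on $\{|\arg z|<\sigma\}$, with power decay at $0$ and $\infty$. Let $\Gamma$ be the positively oriented boundary of $\{|\arg z|<\omega\}$, so that $\varphi(A)=-\frac1{2\pi i}\int_\Gamma\varphi(z)R_{-z}\,dz$. Take $f\in C_0^\infty(G)$ and $v=\eta_nf$. By \eqref{eq:parametrix} we have $R_\lambda v=\teta_nT_n(\lambda)v+R_\lambda Q_n(\lambda)v$, and therefore
\[
\varphi(A)v=\teta_n\,\varphi(r_n^{-2}-\Delta)v-\frac1{2\pi i}\int_\Gamma\varphi(z)R_{-z}Q_n(-z)v\,dz .
\]
By Cauchy's estimates, the symbol $\varphi(r_n^{-2}+|\xi|^2)$ satisfies Mikhlin's condition with constant $N\|\varphi\|_\infty$, uniformly in $n$. This bounds the first term. For the integral we use \eqref{eq:Q}, \eqref{eq:gain} and
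\[
\int_0^\infty\frac{(tr_n^2)^{\eps/2}}{(1+tr_n^2)^{1/2}}\,\frac{dt}t=\int_0^\infty\frac{t^{\eps/2}}{(1+t)^{1/2}}\,\frac{dt}t<\infty .
\]
Together,
\begin{equation}\label{eq:onelayer}
\|\varphi(A)\eta_nf\|_{K^\gamma_{\mu-2}}\le N\|\varphi\|_\infty\,r_n^{2-\mu}|\eta_nf|_{\gamma,n},\qquad\mu=\nu\pm\eps .
\end{equation}

\textbf{Step 4. Summation.} Keep only the $m$-th term of the norm on the left of \eqref{eq:onelayer}, and choose the better of the two signs. This gives
\[
r_m^{2-\nu}|\eta_m\varphi(A)\eta_nf|_{\gamma,m}\le N\|\varphi\|_\infty\,e^{-\eps|m-n|}\,r_n^{2-\nu}|\eta_nf|_{\gamma,n}.
\]
The sum $f=\sum_n\eta_nf$ is finite, so Young's inequality in $\ell_p(\bZ)$ yields $\|\varphi(A)f\|_{K^\gamma_{\nu-2}}\le N\|\varphi\|_\infty\|f\|_{K^\gamma_{\nu-2}}$. The theorem follows by density.
\end{proof}

\subsection{The range of weights on Lipschitz domains}

\begin{thm}\label{thm:interval}
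\textup{\textbf{(i)}} For each bounded Lipschitz domain $\cO$ there is an $\eps>0$ such that, for all $p\in[2,\infty)$,
\[
I_p(\cO)=(1/p,\nu_p)\qquad\text{with}\qquad\min\{1+1/p,\ \ell(p)+\eps\}\le\nu_p\le1+1/p .
\]
In particular, $I_2(\cO)=(1/2,3/2)$.

\noindent\textup{\textbf{(ii)}} If $p\in[2,\infty)$ and $\nu>\ell(p)$, then $\nu\notin I_p(\cO)$ for some bounded Lipschitz domain $\cO\subset\bR^d$.
\end{thm}

The case $p<2$ is covered by \eqref{eq:dual}. Part (i) rests on two known results. Let $\mathring H^s_p(\cO)$ be the closure of $C_0^\infty(\cO)$ in the Bessel potential space $H^s_p(\bR^d)$. The first result is Hardy's inequality
\begin{equation}\label{eq:hardy}
\|\rho^{-s}v\|_{L_p(\cO)}\le N\|v\|_{H^s_p(\bR^d)},\qquad v\in\mathring H^s_p(\cO),\quad s\ge0,\quad 1<p<\infty,
\end{equation}
see, e.g., \cite[Chapters~2 and~3]{Tri}. The second is the theorem of Jerison and Kenig \cite[Theorems~1.1 and~1.3]{JK}. It provides $\eps=\eps(\cO)>0$ such that
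\begin{equation}\label{eq:JK}
\Delta:\mathring H^\nu_p(\cO)\to\big(\mathring H^{2-\nu}_{p'}(\cO)\big)'
\end{equation}
is an isomorphism whenever $p\ge2$ and $1/p<\nu<\min\{1+1/p,\ell(p)+\eps\}$.

For part (ii) we use the usual re-entrant cones. Let $k:=\min\{d,3\}$, let $M$ be the complement of a small closed cap in the unit sphere of $\bR^k$, and put
\[
\cO_M:=\{y\in\bR^k:\ 0<|y|<1,\ y/|y|\in M\}\times(0,1)^{d-k}.
\]
This is a bounded Lipschitz domain. By separation of variables, its first Dirichlet eigenfunction is
\begin{equation}\label{eq:eigen}
e_M(y,z)=|y|^{\mu}\,\Phi(y/|y|)\,J(|y|)\prod_{i=1}^{d-k}\sin(\pi z^i).
\end{equation}
Here $\Phi>0$ is the first Dirichlet eigenfunction of $M$, its eigenvalue is $\mu(\mu+k-2)$ with $\mu\in(0,1)$, and $J$ is smooth on $[0,1]$ with $J(0)=1$. As the cap shrinks to a point, $\mu$ tends to $1/2$ if $k=2$ and to $0$ if $k=3$. Hence
\begin{equation}\label{eq:limit}
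\mu+k/\tau\to\ell(\tau)\qquad\text{for every }\tau>0 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
(i) Let $(p,\nu)$ be as in \eqref{eq:JK}. By \eqref{eq:hardy} and duality,
\[
\mathring H^\nu_p(\cO)\hookrightarrow K^0_{p,\nu},\qquad K^0_{p,\nu-2}\hookrightarrow\big(\mathring H^{2-\nu}_{p'}(\cO)\big)' .
\]
So for each $f\in K^0_{\nu-2}$ the equation $\Delta u=f$ has a solution in $K^0_\nu$, and this solution lies in $K^2_\nu$ by Lemma~\ref{lem:lift}(i). The same embeddings give $\|u\|_{K^0_\nu}\le N\|\Delta u\|_{K^0_{\nu-2}}$ for $u\in C_0^\infty(\cO)$, and by density for $u\in K^2_\nu$. Thus $\Delta:K^2_\nu\to K^0_{\nu-2}$ is bijective, and $\nu\in I_p(\cO)$ by Lemma~\ref{lem:converse}.

Conversely, let $1<p<\infty$ and $\nu\in I_p(\cO)$. Take $0\le f\in C_0^\infty(\cO)$ with $\int f=1$, and put $u:=R_0f$ and $\chi_n:=\sum_{m\le n}\eta_m$. The function $\Delta\chi_n$ is bounded by $Nr_n^{-2}$ and is supported in a set $V_n$ on which $\rho\sim r_n$. Since $\cO$ is Lipschitz, $|V_n|\le Nr_n$. For large $n$, H\"older's inequality gives
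\[
1=\int f\chi_n=-\int u\,\Delta\chi_n\le Nr_n^{\nu-1-1/p}\,\|\rho^{-\nu}u\|_{L_p(V_n)}.
\]
The last norm tends to zero, so $\nu<1+1/p$. Applied to $(p',2-\nu)$, the same argument gives $\nu>1/p$. As $I_p(\cO)$ is an open interval, (i) follows.

(ii) Suppose that $\nu\in I_p(\cO_M)$. Then $0<\nu<2$, so $\rho^{2-\nu}e_M$ is bounded. Since $R_0e_M$ is a positive multiple of $e_M$, \eqref{eq:green} gives $\rho^{-\nu}e_M\in L_p$. As $\rho\le|y|$, this forces $\nu<\mu+k/p$. Now use \eqref{eq:limit}.
\end{proof}

\section{Solvability of the stochastic heat equation within $\frH^{\gamma,q}_{p,\theta}$}\label{sec:spde}

The following criterion is our first main result.

\begin{thm}\label{thm:criterion}
Let $G$ be a bounded domain, $p\in[2,\infty)$ and $\theta\in\bR$. The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] $\nu=1+(d-\theta)/p$ belongs to $I_p(G)$.
\item[\textup{(b)}] Equation \eqref{eq:heat} is well posed in $\frH^{\gamma+2,q}_{p,\theta}(G,T)$ for all $\gamma\in\bR$, all $T>0$ and all $q$ such that $(p,q)$ is admissible. The constant in \eqref{eq:apriori} does not depend on $T$.
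\item[\textup{(c)}] Equation \eqref{eq:heat} is well posed in $\frH^{\gamma+2,q}_{p,\theta}(G,T)$ for one choice of $\gamma\in\bR$, $T>0$ and $q\in[2,\infty)$.
\end{itemize}
\end{thm}

Together with Theorem~\ref{thm:interval} and \eqref{eq:nu}, it gives the following statement at once.

\begin{thm}\label{thm:lip}
Let $(p,q)$ be admissible, $\gamma\in\bR$ and $T>0$. On a bounded Lipschitz domain $\cO$, Eq.~\eqref{eq:heat} is well posed in $\frH^{\gamma+2,q}_{p,\theta}(\cO,T)$ if and only if $1/p<\nu<\nu_p$. It is well posed on every bounded Lipschitz domain in $\bR^d$ if and only if \eqref{eq:range} holds.
\end{thm}

In particular, $\theta=d$ is allowed for $p\le4$ if $d=2$, for $p\le3$ if $d\ge3$, and on each fixed domain for slightly larger $p$. This is the case treated in \cite[Theorem~4.4]{CKLL}.

We shall use the maximal regularity theorem of van Neerven, Veraar and Weis in the following form, see \cite{NVWb} and \cite[Theorems~2.5, 3.3, 3.5 and Proposition~4.4]{NVW}. Let $(p,q)$ be admissible, and let $X_0$ be isomorphic to a closed subspace of an $L_p$-space. Let $A$ be an invertible operator on $X_0$ with domain $X_1$ and with a bounded $H^\infty$-calculus of angle less than $\pi/2$. Then $X_\vartheta:=[X_0,X_1]_\vartheta=D(A^\vartheta)$ for $0<\vartheta<1$. Suppose that $f$ and $g$ are predictable and $L_q$-integrable on $\Omega\times[0,T]$, with values in $X_0$ and in the radonifying operators from $\ell_2$ to $X_{1/2}$, respectively. Then
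\begin{equation}\label{eq:mild}
u(t)=\int_0^te^{-(t-s)A}f(s)\,ds+\int_0^te^{-(t-s)A}g^k(s)\,dw^k_s
\end{equation}
is a strong solution of $du+Au\,dt=f\,dt+g^kdw^k_t$. Its norm in $L_q(\Omega\times[0,T];X_1)$ is bounded by the norms of $f$ and $g$, uniformly in $T$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Put $X_0:=K^\gamma_{\nu-2}$ and $X_1:=K^{\gamma+2}_\nu$.

(a)$\Rightarrow$(b). The map $u\mapsto\big(r_n^{-s}(1-r_n^2\Delta)^{\gamma/2}\eta_nu\big)_n$ identifies $K^\gamma_s$ with a closed subspace of $L_p(\bZ\times\bR^d)$. It also identifies $K^\gamma_s(\ell_2)$ with the radonifying operators from $\ell_2$ to $K^\gamma_s$. By Lemma~\ref{lem:spaces}(iv), $X_{1/2}=K^{\gamma+1}_{\nu-1}$. Theorem~\ref{thm:calculus} and the result just quoted show that \eqref{eq:mild} is a solution satisfying \eqref{eq:apriori}. Since $C_0^\infty(G)$ is dense in $X_0'$, the difference of two solutions satisfies $u'+Au=0$ and $u(0)=0$ pathwise in $X_0$. It therefore vanishes.

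(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a). We use the argument of Dore \cite{Dor} to show that $\lambda-\Delta:X_1\to X_0$ is bijective for large $\lambda>0$. Then Lemma~\ref{lem:converse} applies. For $v\in X_1$, the function $(e^{\lambda t}-1)v$ solves \eqref{eq:heat} with $g=0$ and $f=e^{\lambda t}(\lambda-\Delta)v+\Delta v$. If $(\lambda-\Delta)v=0$, then \eqref{eq:apriori} gives
\[
\|e^{\lambda t}-1\|_{L_q(0,T)}\|v\|_{X_1}\le N\|v\|_{X_1}.
\]
So $v=0$ if $\lambda$ is large. Next, let $h\in X_0$, and let $U$ be the expectation of the solution with $f\equiv h$ and $g=0$. Then $U'=\Delta U+h$ and $U(0)=0$, and $h\mapsto U(T)$ is a bounded operator on $X_0$. For $v:=\lambda\int_0^Te^{-\lambda t}U(t)\,dt\in X_1$, integration by parts gives
\[
(\lambda-\Delta)v=h-e^{-\lambda T}\big(h+\lambda U(T)\big).
\]
For large $\lambda$ the right-hand side is an invertible operator applied to $h$. Hence $\lambda-\Delta$ is onto.
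\end{proof}

\begin{remark}\label{rem:consistent}
By uniqueness and Lemma~\ref{lem:spaces}(v), the solution does not depend on the choice of $\gamma$, $q$ and $\nu\in I_p(G)$. On a Lipschitz domain and for $\gamma\ge0$, it does not depend on $p$ either. Indeed, H\"older's inequality gives $K^m_{p,s}\hookrightarrow K^m_{2,s'}$ for $m\in\bN_0$ and $s'<s+1/2-1/p$. So every such solution also belongs to a uniqueness class with $p=q=2$ and $\nu\in(1/2,3/2)$. Finally, for $p=2$, $\nu=1$ and $\gamma=0$, the resolvent of $A$ extends the one on $L_2(\cO)$. Hence $e^{-tA}=S(t)$ on $L_2(\cO)$.
\end{remark}

\begin{remark}
By Lemma~\ref{lem:converse} and Theorem~\ref{thm:criterion}, every unique solvability result for the Poisson equation in the spaces $H^\gamma_{p,\theta}(G)$, $p\ge2$, carries over to \eqref{eq:heat}. For example, the results of Seo \cite{Seo1} for bounded convex domains give the whole range $d-1<\theta<d+p-1$.
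\end{remark}

The range \eqref{eq:range} is invariant under linear changes of variables. This allows the following extension, which is proved in the appendix.

\begin{corollary}\label{cor:coeff}
Let $\cO$ be a bounded Lipschitz domain, let $(p,q)$ be admissible, let $\gamma\in\bR$, and assume \eqref{eq:range}. Let $a=(a^{ij}(\omega,t))$ be predictable and symmetric, with $\delta_0I\le a\le\delta_0^{-1}I$ for some $\delta_0\in(0,1]$. Assume that $a$ has a modulus of continuity in $t$ that does not depend on $\omega$. Then there is an $\eps_0>0$ such that
\[
du=(a^{ij}u_{x^ix^j}+f)\,dt+(\sigma^{ik}u_{x^i}+g^k)\,dw^k_t
\]
is well posed in $\frH^{\gamma+2,q}_{p,\theta}(\cO,T)$ for all predictable $\sigma^{ik}(\omega,t)$ with $\sum_{i,k}|\sigma^{ik}|^2\le\eps_0$.
\end{corollary}

\section{H\"older--Sobolev regularity of the solution}\label{sec:hoelder}

In the next theorem, the weight $\nu$ of the data may lie to the right of $I_p(G)$. This freedom is needed for the optimal exponents in Section~\ref{sec:optimal}.

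\begin{thm}\label{thm:hoelder}
Let $p\in[2,\infty)$, $q\in(2,\infty)$, $\gamma\in\bR$ and $2/q<\bar\beta<\beta\le1$. Assume that $[\nu-\beta,\nu]$ contains a point $\nu_0\in I_p(G)$. For $(f,g)\in\bF^{\gamma,q}_{p,\theta}$, let $u$ be the solution of \eqref{eq:heat} provided by Theorem~\ref{thm:criterion} for the weight $\nu_0$. Then
\[
\E\|u\|^q_{C^{\bar\beta/2-1/q}([0,T];K^{\gamma+2-\beta}_{p,\nu-\beta})}\le N\|(f,g)\|^q_{\bF^{\gamma,q}_{p,\theta}}.
\]
\end{thm}

\begin{proof}
Put $a:=(\nu-\nu_0)/2\in[0,\beta/2]$, and consider $A=-\Delta$ on $X_0:=K^{\gamma-2a}_{\nu_0-2}$. By Theorem~\ref{thm:calculus} and Lemma~\ref{lem:spaces}(iv), $X_\vartheta=D(A^\vartheta)=K^{\gamma-2a+2\vartheta}_{\nu_0-2+2\vartheta}$ for $\vartheta\in[0,1]$. Thus
\[
X_a=K^\gamma_{\nu-2},\qquad X_{a+1/2}=K^{\gamma+1}_{\nu-1},\qquad Z:=X_{a+1-\beta/2}=K^{\gamma+2-\beta}_{\nu-\beta},
\]
and $u$ is given by \eqref{eq:mild}. Fix $\delta\in(\bar\beta/2,\beta/2)$. For $b\in\{0,1/2\}$ and $t,h>0$, analyticity gives
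\[
\|e^{-tA}\|_{X_{a+b}\to Z}\le Nt^{b+\beta/2-1},\qquad
\|e^{-(t+h)A}-e^{-tA}\|_{X_{a+b}\to Z}\le Nh^\delta t^{b+\beta/2-1-\delta}.
\]
Let $k_b(t)$ be the second of these norms, with the convention that $e^{-tA}=0$ for $t<0$. Since $\delta<\beta/2$, for $0<h<T$ we get
\[
\|k_0\|_{L_1(-h,T)}+\|k_{1/2}\|_{L_2(-h,T)}\le Nh^\delta .
\]
The space $Z$ is UMD and has type $2$, so the Burkholder--Davis--Gundy inequality holds in $Z$, see \cite[Section~2]{NVW}. Together with Young's inequality in $L_q(0,T)$ and in $L_{q/2}(0,T)$, it yields
\[
\E\int_0^{T-h}\|u(t+h)-u(t)\|_Z^q\,dt\le Nh^{\delta q}\|(f,g)\|^q_{\bF^{\gamma,q}_{p,\theta}}.
\]
In the same way, $\E\int_0^T\|u(t)\|_Z^q\,dt\le N\|(f,g)\|^q_{\bF^{\gamma,q}_{p,\theta}}$. Since $\delta>\bar\beta/2$, these two estimates bound $u$ in $L_q(\Omega;W^{\bar\beta/2}_q(0,T;Z))$. The Sobolev--Slobodeckij space $W^{\bar\beta/2}_q(0,T;Z)$ embeds into $C^{\bar\beta/2-1/q}([0,T];Z)$. The H\"older continuous representative coincides with $u$, because $u$ has continuous paths in $X_0$.
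\end{proof}

\begin{corollary}\label{cor:hoelder}
Let $\cO$ be a bounded Lipschitz domain, let $p,q,\gamma,\bar\beta,\beta$ be as above, and let $\theta\in\bR$ be arbitrary. Then every $u\in\frH^{\gamma+2,q}_{p,\theta}(\cO,T)$ satisfies
\[
\E\|u\|^q_{C^{\bar\beta/2-1/q}([0,T];K^{\gamma+2-\beta}_{p,\nu-\beta})}\le N\|u\|^q_{\frH^{\gamma+2,q}_{p,\theta}}.
\]
\end{corollary}

\begin{proof}
After multiplication by a power of $\psi$ we may assume that $\nu\in I_p(\cO)$. Now $u$ solves \eqref{eq:heat} with $f=\bD u-\Delta u$ and $g=\bS u$.
\end{proof}

For zero initial values, this removes the restrictions $\gamma\in\bN$ and $q\ge p$ from \cite[Theorem~5.1]{CKLL}.

\section{Besov spaces: an embedding and a lower bound}\label{sec:besov}

Let $\alpha,\tau\in(0,\infty)$ and let $m>\alpha$ be an integer. As in \cite{CKLL}, $B^\alpha_{\tau,\tau}(\cO)$ is defined by the quasi-norm
\[
\|v\|_{L_\tau(\cO)}+\Big(\int_0^\infty t^{-\alpha\tau}\sup_{|h|<t}\|\Delta_h^mv\|^\tau_{L_\tau(\cO)}\,\frac{dt}t\Big)^{1/\tau}.
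\]
Here the $m$-th difference $\Delta_h^mv(x)$ is taken to be zero unless all the points involved lie in $\cO$.

For $\tau$ as in \eqref{scale}, the next lemma is \cite[Theorem~6.9]{CKLL}, whose wavelet proof goes back to \cite{DD}. We need other values of $\tau$ too, and give a direct proof.

\begin{lemma}\label{lem:embedding}
Let $1<p<\infty$ and $0<\tau\le p$. Then $K^\gamma_{p,s}\hookrightarrow B^\alpha_{\tau,\tau}(\cO)$ for
\[
0<\alpha<\min\{\gamma,\ s+1/\tau-1/p\}.
\]
\end{lemma}

\begin{proof}
Put $b:=s+1/\tau-1/p$ and choose $\alpha'$ with $\alpha<\alpha'<\min\{\gamma,b,m\}$. Let $\|u\|_{K^\gamma_{p,s}}\le1$, so that $|\eta_nu|_{\gamma,n}\le r_n^s$. Rescaling the inequality $\|\Delta^m_hv\|_{L_p(\bR^d)}\le N|h|^{\alpha'}\|v\|_{H^\gamma_p(\bR^d)}$ gives
\[
\|\Delta_h^m(\eta_nu)\|_{L_p(\bR^d)}\le N(|h|/r_n)^{\alpha'}r_n^s .
\]
The support of $\Delta_h^m(\eta_nu)$ has measure at most $(m+1)|\supp\eta_n|\le Nr_n$. By H\"older's inequality,
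\[
\|\Delta_h^m(\eta_nu)\|_{L_\tau(\bR^d)}\le N|h|^{\alpha'}r_n^{b-\alpha'},\qquad\|\eta_nu\|_{L_\tau(\bR^d)}\le Nr_n^b .
\]
We sum over $n$, using that $\|\cdot\|_{L_\tau}^{\min\{\tau,1\}}$ is subadditive and that $\eta_n=0$ for sufficiently negative $n$. This gives $\|u\|_{L_\tau(\cO)}\le N$ and $\|\Delta_h^mu\|_{L_\tau(\cO)}\le N\min\{1,|h|^{\alpha'}\}$. As $\alpha'>\alpha$, the assertion follows.
\end{proof}

For the lower bound we quote an estimate for local means. Let $B_1$ be the unit ball, and write $\phi_{x,r}:=r^{-d}\phi((\cdot-x)/r)$.

\begin{lemma}\label{lem:means}
Let $\alpha>d(1/\tau-1)_+$, and let $\phi\in C_0^\infty(B_1)$ be orthogonal to all polynomials of degree at most $\alpha$. Then, for $r=2^{-j}$, $j\in\bN$,
\[
\sum_{x\in r\bZ^d\cap\cO,\ \rho(x)>r}|(v,\phi_{x,r})|^\tau\le Nr^{\alpha\tau-d}\,\|v\|^\tau_{B^\alpha_{\tau,\tau}(\cO)}.
\]
\end{lemma}

Indeed, for these $\alpha$ the space $B^\alpha_{\tau,\tau}(\cO)$ consists of the restrictions of $B^\alpha_{\tau,\tau}(\bR^d)$, with equivalent quasi-norms \cite{Dis}. On $\bR^d$, the estimate is the contribution of level $j$ in \cite[Theorem~1.15]{Tri}.

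\section{Optimal H\"older--Besov regularity}\label{sec:optimal}

In this section $\cO$ is a bounded Lipschitz domain and $\nu_p$ is the number from Theorem~\ref{thm:interval}. We begin with general data.

\begin{thm}\label{thm:besov}
Let $p\in[2,\infty)$, $q\in(2,\infty)$, $\gamma\in\bR$, $2/q<\bar\beta<1$ and $1/p<\nu\le\nu_p+\bar\beta$. Let $0<\tau\le p$ and
\begin{equation}\label{eq:alpha}
0<\alpha<\min\Big\{\gamma+2-\bar\beta,\ \nu-\bar\beta+\frac1\tau-\frac1p\Big\}.
\end{equation}
Then, for all $(f,g)\in\bF^{\gamma,q}_{p,\theta}$, the solution of \eqref{eq:heat} satisfies
\[
\E\|u\|^q_{C^{\bar\beta/2-1/q}([0,T];B^\alpha_{\tau,\tau}(\cO))}\le N\|(f,g)\|^q_{\bF^{\gamma,q}_{p,\theta}}.
\]
\end{thm}

\begin{proof}
Choose $\beta\in(\bar\beta,1)$ such that \eqref{eq:alpha} still holds with $\beta$ in place of $\bar\beta$. Since $\nu>1/p$ and $\nu-\beta<\nu_p$, the interval $[\nu-\beta,\nu]$ meets $I_p(\cO)$. Apply Theorem~\ref{thm:hoelder} and Lemma~\ref{lem:embedding}.
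\end{proof}

\begin{remark}
In the scale \eqref{scale}, condition \eqref{eq:alpha} reads
\[
\alpha<\min\Big\{\gamma+2-\bar\beta,\ (\nu-\bar\beta)\frac d{d-1}\Big\}.
\]
The case $\nu=1$ gives the exponents of \cite[Theorem~7.5(i)]{CKLL}. For $p=2$ we may now take $\nu$ up to $3/2+\bar\beta$ on every Lipschitz domain. By Corollary~\ref{cor:hoelder}, the estimate of Theorem~\ref{thm:besov} also holds for the solutions in Corollary~\ref{cor:coeff}, with $\theta$ in the range \eqref{eq:range}.
\end{remark}

To isolate the effect of the boundary, we call the data $(f,g)$ \emph{regular} if they are $\cP\otimes\mathcal B(\cO)$-measurable and, for each $m\in\bN_0$, the functions $\rho^{m+1}D^mf$ and $\rho^m|D^mg|_{\ell_2}$ are bounded on $\Omega\times[0,T]\times\cO$. This includes all predictable data with bounded spatial derivatives of every order. No boundary condition is imposed on $g$. Our second main result determines the regularity of the corresponding solutions, up to the borderline exponents.

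\begin{thm}\label{thm:optimal}
Let $\kappa\in[0,1/2)$, $\tau\in(0,\infty)$ and $\alpha>d(1/\tau-1)_+$.

\noindent\textup{\textbf{(i)}} Let $\alpha<\min\{1+1/\tau-2\kappa,\ \ell(\tau)\}$. On every bounded Lipschitz domain and for all regular data, the solution of \eqref{eq:heat} satisfies
\[
\E\|u\|^q_{C^\kappa([0,T];B^\alpha_{\tau,\tau}(\cO))}<\infty\qquad\text{for all }q<\infty .
\]
\textup{\textbf{(ii)}} Let $\alpha>1+1/\tau-2\kappa$. On every bounded Lipschitz domain, the solution with $f=0$ and $g=(1,0,0,\dots)$ almost surely satisfies
\[
u\notin C^\kappa([t_1,t_2];B^\alpha_{\tau,\tau}(\cO))\qquad\text{for all }0\le t_1<t_2\le T .
\]
\textup{\textbf{(iii)}} Let $\alpha>\ell(\tau)$. There are a bounded Lipschitz domain $\cO$ and regular data such that $u(t)\notin B^\alpha_{\tau,\tau}(\cO)$ for all $t>0$.
\end{thm}

\begin{proof}
(i) Increasing $\kappa$ slightly, we may assume that $\kappa>0$. Put $p:=\max\{2,\tau\}$ and $\bar\beta:=2\kappa+2/q$, and let
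\[
1/p<\nu<\min\{1+1/p,\ \nu_p+2\kappa\}.
\]
Since $\nu<1+1/p$, we have $\rho^{1-\nu}\in L_p(\cO)$. By Lemma~\ref{lem:spaces}(i), regular data therefore belong to $\bF^{\gamma,q}_{p,\theta}$ for all $\gamma\in\bN$ and all $q$. As $q\to\infty$ and $\nu$ approaches its upper bound, the number $\nu-\bar\beta+1/\tau-1/p$ tends to
\[
\min\{1+1/\tau-2\kappa,\ \nu_p+1/\tau-1/p\}.
\]
By Theorem~\ref{thm:interval}, the second entry equals $1+1/\tau$ if $\tau\le2$, and is at least $\min\{1+1/\tau,\ell(\tau)\}$ if $\tau>2$. In both cases the minimum exceeds $\alpha$. So Theorem~\ref{thm:besov} applies for all large $\gamma$ and $q$. By Remark~\ref{rem:consistent}, all these choices of parameters concern the same solution.

\smallskip
(ii) By Remark~\ref{rem:consistent}, $u(t)=\int_0^tS(t-s)1\,dw^1_s$. Fix an integer $m>\alpha$ and a function $0\le\chi\in C_0^\infty(B_1)$ with $\int\chi=1$. Then $\phi:=\Delta^m\chi$ satisfies the assumption of Lemma~\ref{lem:means}. Since $\cO$ is Lipschitz, there is a constant $C_0$ such that, for all small $r=2^{-j}$, the set
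\[
\Lambda_r:=\{x\in r\bZ^d\cap\cO:\ r<\rho(x)\le C_0r\}
\]
has at least $cr^{1-d}$ elements.

\textbf{Step 1. A deterministic estimate.} Fix $x\in\Lambda_r$ and put $F(s):=(S(r^2s)1,\chi_{x,r})$. Since $\chi_{x,r}\in C_0^\infty(\cO)$, the function $F$ is smooth on $[0,\infty)$, and
\[
F^{(i)}(s)=\big(S(r^2s)1,(\Delta^i\chi)_{x,r}\big),\qquad i\in\bN_0 .
\]
In particular, $F(0)=1$ and $F^{(i)}(0)=0$ for $i\ge1$. For $y\in\supp\chi_{x,r}$, the complement of $\cO$ fills a fixed proportion of the ball of radius $(C_0+2)r$ around $y$. The Dirichlet heat kernel is dominated by the Gaussian kernel, so $S(r^2)1(y)\le1-c$. Hence $F(1)\le1-c$, with $c$ independent of $x$ and $r$. Taylor's formula gives
\[
c\le|F(1)-F(0)|\le\int_0^1|F^{(m)}(s)|\,ds .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:variance}
\int_0^{r^2}(S(s)1,\phi_{x,r})^2\,ds=r^2\int_0^1|F^{(m)}(s)|^2\,ds\ge c^2r^2 .
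\end{equation}

\textbf{Step 2. The increments of $u$.} Fix $t\in[0,T)$ and let $r^2<T-t$. The random variable
\[
Y_x:=\big(u(t+r^2)-u(t),\phi_{x,r}\big)
\]
is centred Gaussian. It is the sum of two independent Wiener integrals, over $[0,t]$ and over $[t,t+r^2]$. By \eqref{eq:variance}, the second one has variance at least $c^2r^2$. So for each $\delta>0$ there is a $c_\delta>0$ such that $\mathbb P(|Y_x|<c_\delta r)\le\delta$ for all small $r$ and all $x\in\Lambda_r$.

By Markov's inequality, with probability at least $1-2\delta$ we have $|Y_x|\ge c_\delta r$ for at least half of the points $x\in\Lambda_r$. On this event, Lemma~\ref{lem:means} yields
\[
r^{-2\kappa}\|u(t+r^2)-u(t)\|_{B^\alpha_{\tau,\tau}(\cO)}\ge c'_\delta\,r^{1+1/\tau-2\kappa-\alpha},
\]
where the quasi-norm may be infinite. The exponent on the right is negative. With probability at least $1-2\delta$, this event occurs for infinitely many $r=2^{-j}$. Let $\delta\to0$ and let $t$ run through the rationals. This proves (ii).

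\smallskip
(iii) By \eqref{eq:limit} we can choose $M$ such that $\alpha>\mu+k/\tau$. On $\cO=\cO_M$ take $f=e_M$ and $g=0$. These data are regular by interior estimates, and $u(t)$ is a positive multiple of $e_M$ for $t>0$. It remains to show that $e_M\notin B^\alpha_{\tau,\tau}(\cO)$.

Choose $y_0\in\bZ^k$ in the infinite cone over $M$, at distance greater than $1$ from its boundary. The function $h(y):=|y|^\mu\Phi(y/|y|)$ is not a polynomial near $y_0$, because $0<\mu<1$. Hence there is a function $\phi$ as in Lemma~\ref{lem:means} with
\[
\int h(y_0+y)\,\phi(y,z)\,dy\,dz\ne0 .
\]
Consider the points $x=(ry_0,z)$ with $z\in r\bZ^{d-k}\cap[1/4,3/4]^{d-k}$. For small $r$ there are at least $cr^{k-d}$ of them, and they satisfy $\rho(x)>r$. By \eqref{eq:eigen}, uniformly in these points,
\[
r^{-\mu}(e_M,\phi_{x,r})=\prod_{i=1}^{d-k}\sin(\pi z^i)\int h(y_0+y)\,\phi(y,z')\,dy\,dz'+o(1)\qquad\text{as }r\to0 .
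\]
So $|(e_M,\phi_{x,r})|\ge cr^\mu$, and Lemma~\ref{lem:means} gives $\|e_M\|_{B^\alpha_{\tau,\tau}(\cO)}\ge cr^{\mu+k/\tau-\alpha}$. The right-hand side tends to infinity as $r\to0$.
\end{proof}

\begin{corollary}\label{cor:scale}
Let $p\in(1,\infty)$ and $\kappa\in[0,1/2)$, let $1/\tau=\alpha/d+1/p$ with $\alpha>0$, and let $\alpha^*$ be as in \eqref{eq:new}. If $\alpha<\alpha^*$, then
\[
u\in L_q\big(\Omega;C^\kappa([0,T];B^\alpha_{\tau,\tau}(\cO))\big)
\]
for all $q<\infty$, all regular data and all bounded Lipschitz domains $\cO\subset\bR^d$. If $\alpha>\alpha^*$, this fails on some bounded Lipschitz domain. If $\alpha>\frac d{d-1}(1+\frac1p-2\kappa)$, it fails on every bounded Lipschitz domain.
\end{corollary}

\begin{proof}
Since $p>1$, we have $\alpha>d(1/\tau-1)_+$. The inequality $\alpha<1+1/\tau-2\kappa$ is equivalent to $\alpha<\frac d{d-1}(1+\frac1p-2\kappa)$. The inequality $\alpha<\ell(\tau)$ always holds if $d\le3$, and is equivalent to $\alpha<\frac{3d}{(d-3)p}$ if $d\ge4$. The same equivalences hold for the reversed inequalities. Now apply Theorem~\ref{thm:optimal}.
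\end{proof}

\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
(i) On $\bR^d$ we have
\[
\eta_nu=T_n(\lambda)\big(\eta_nf+r_n^{-2}\eta_nu-2\nabla\eta_n\cdot\nabla u-(\Delta\eta_n)u\big).
\]
Suppose that $u\in K^{\gamma'+1}_\nu$ for some $\gamma'\le\gamma$. Apply \eqref{eq:T} with $j=2$, multiply by $r_n^{-\nu}$ and take the $\ell_p$-norm in $n$. Since $(r_n\nabla\eta_n)$ and $(r_n^2\Delta\eta_n)$ are layer families, Lemma~\ref{lem:spaces}(ii) and (iii) give
\[
\|u\|_{K^{\gamma'+2}_\nu}\le N\big(\|f\|_{K^{\gamma'}_{\nu-2}}+\|u\|_{K^{\gamma'+1}_\nu}\big).
\]
Starting from $\gamma'=\min\{\gamma,\gamma_0-1\}$, we reach $\gamma'=\gamma$ after finitely many steps.

(ii) By (i), the kernel of $\lambda-\Delta$ in $K^{\gamma+2}_\nu$ does not depend on $\gamma$, and the assertion holds for $\gamma\ge\gamma_0$. By induction it suffices to treat $\gamma=\gamma_0-1$. Put
\[
Pf:=\sum_n\teta_nT_n(\lambda)\eta_nf,\qquad Qf:=\sum_nQ_n(\lambda)\eta_nf .
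\]
By \eqref{eq:T}, \eqref{eq:Q} and Lemma~\ref{lem:spaces}(ii), the operators $P:K^\gamma_{\nu-2}\to K^{\gamma+2}_\nu$ and $Q:K^\gamma_{\nu-2}\to K^{\gamma_0}_{\nu-2}$ are bounded uniformly in $\lambda$. By \eqref{eq:parametrix}, $(\lambda-\Delta)P=I-Q$. If $R$ is the given inverse on $K^{\gamma_0}_{\nu-2}$, then $P+RQ$ is the required inverse on $K^\gamma_{\nu-2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:coeff}]
We freeze the coefficients as in \cite{PS}, and then use the familiar device of subtracting a solution of the stochastic heat equation. Put $X_0:=K^\gamma_{\nu-2}$ and $X_1:=K^{\gamma+2}_\nu$. Let $\mathcal A$ be the compact convex set of symmetric matrices $b$ with $\delta_0I\le b\le\delta_0^{-1}I$.

For $b\in\mathcal A$, the substitution $x=b^{1/2}y$ turns $b^{ij}\partial_i\partial_j$ into the Laplacian on another bounded Lipschitz domain. It preserves the weighted spaces up to equivalent norms. By Theorem~\ref{thm:lip},
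\begin{equation}\label{eq:frozen}
\|z\|_{L_q(0,t;X_1)}\le N\|z'-b^{ij}z_{x^ix^j}\|_{L_q(0,t;X_0)}
\end{equation}
for all $t\le T$ and all $z\in L_q(0,t;X_1)\cap W^1_q(0,t;X_0)$ with $z(0)=0$. By absorption, this remains true if $b$ is replaced by a measurable function of time with values close to $b$. By compactness, there are $\delta$ and $N$ such that \eqref{eq:frozen} holds for all measurable $\mathcal A$-valued functions of oscillation at most $\delta$.

Choose a finite smooth partition of unity $(\chi_l)$ on $[0,T]$ such that every path of $a$ oscillates by at most $\delta$ on each $\supp\chi_l$. Apply \eqref{eq:frozen} to $\chi_lz$, with $a$ modified outside $\supp\chi_l$, and sum over $l$. With $F:=z'-a^{ij}z_{x^ix^j}$ we obtain, uniformly in $\omega$,
\[
\|z\|_{L_q(0,t;X_1)}\le N\|F\|_{L_q(0,t;X_0)}+N\|z\|_{L_q(0,t;X_0)}.
\]
Since $\|z(t)\|_{X_0}\le N\|z\|_{L_q(0,t;X_1)}+N\|F\|_{L_q(0,t;X_0)}$, Gronwall's lemma removes the last term.

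Now let $\sigma=0$ and let $u\in\frH^{\gamma+2,q}_{p,\theta}$ be a solution. Let $v$ solve \eqref{eq:heat} with data $(0,g)$. Then $z:=u-v$ satisfies, pathwise,
\[
z'-a^{ij}z_{x^ix^j}=f+a^{ij}v_{x^ix^j}-\Delta v .
\]
The estimate for $z$ and Theorem~\ref{thm:lip} for $v$ give \eqref{eq:apriori} for $u$. The constant is uniform along the segment $(1-s)I+sa$, $s\in[0,1]$, so the method of continuity gives well-posedness. Finally, the map $u\mapsto(\sigma^{ik}u_{x^i})_k$ has norm at most $N\eps_0^{1/2}$ from $\frH^{\gamma+2,q}_{p,\theta}$ to $\bH^{\gamma+1,q}_{p,\theta}(\ell_2)$. For small $\eps_0$, a Neumann series completes the proof.
\end{proof}

\end{document}
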